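\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bbm,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cS}{\mathscr{S}}
\newcommand{\uS}{\underline{\mathscr{S}}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\JW}{\mathrm{JW}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title[Small quotients in arbitrary type and characteristic]
{Simple transitive $2$-representations\\ of small quotients of Soergel bimodules\\
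in arbitrary type and characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify simple transitive $2$-representations of the small quotient of Soergel
bimodules for every irreducible Coxeter system, finite or infinite, whose diagram has only
finite labels. Apart from the trivial one, they correspond to connected coloured graphs whose
two-coloured components are simply laced Dynkin diagrams with prescribed Coxeter numbers.
Neither gradability nor finite rank is assumed. With the labels read off from the Cartan
matrix, the result holds in any characteristic. If some label is infinite, we classify the
simple transitive $2$-representations given by projective functors, and we show that every
non-semisimple Frobenius algebra produces one which is not of this kind.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

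Simple transitive $2$-representations, introduced in \cite{MM}, are the composition factors
in $2$-representation theory. For Soergel bimodules, the first non-trivial layer of the
problem of classifying them is governed by the {\em small quotient} $\uS$. This is the smallest
graded quotient in which the bimodules $\theta_s$ attached to simple reflections survive.

Kildetoft, Mackaay, Mazorchuk and Zimmermann \cite[Theorem~1]{KMMZ} solved the problem for $\uS$
over $\mathbb{C}$ in the finite Coxeter types other than $I_2(12)$, $I_2(18)$ and $I_2(30)$, and
asked about positive characteristic. The three missing types were settled in \cite{MT} under a
gradability assumption. That assumption was removed in \cite{MMMTZ}, which also treats all
two-sided cells in the finite types other than $H_3$ and $H_4$. Ko and Mazorchuk \cite{KoM}
extended the classification to the infinite Coxeter groups for which $\uS$ is finitary. These
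are the groups whose diagram is a tree with finite labels, at most one of them greater than $3$.
They left the other types open. Recently, Mackaay, Miemietz and Vaz \cite{MMV} developed a theory
for infinite Coxeter groups which, for cells containing the longest element of a finite parabolic
subgroup, reduces the problem to the same problem for Lusztig's asymptotic category. They apply
it to extended affine type $A$ and to universal Coxeter groups. These results on Soergel
bimodules are in characteristic zero. For the subregular cell in positive characteristic, see \cite{MRT}.

The present paper gives an explicit classification with no restriction on the shape of the diagram
or on the characteristic. Let $\Bbbk$ be an algebraically closed field, $S$ a finite set of simple
reflections and $(a_{st})_{s,t\in S}$ the Cartan matrix of a realization over $\Bbbk$.
Define polynomials $p_j$ by $p_{-1}=0$, $p_0=1$ and $p_{j+1}(z)=zp_j(z)-p_{j-1}(z)$. For $s\neq t$,
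choose $\delta\in\Bbbk$ with $\delta^2=a_{st}a_{ts}$ and define the {\em label}
\begin{displaymath}
\ell_{st}:=\inf\{n\geq 2\,:\,p_{n-1}(\delta)=0\}\in\{2,3,\dots,\infty\}.
\end{displaymath}
Let $D$ be the graph on $S$ in which $s$ and $t$ are joined if $\ell_{st}\geq 3$.
We assume throughout that
\begin{equation}\label{eqass}
a_{st}=0\text{ if and only if }a_{ts}=0,\qquad\text{and}\qquad D\text{ is connected}.
\end{equation}
This ensures that all $\theta_s$ lie in one two-sided cell. For the usual complex Soergel bimodules,
$\ell_{st}$ is the order $m_{st}$ of $st$, the graph $D$ is the Coxeter diagram, and \eqref{eqass} just means
irreducibility. If $\mathrm{char}(\Bbbk)=p>0$ and the $a_{st}$ are algebraic over
$\mathbb{F}_p$, then all labels are finite.

By a {\em coloured graph} we mean a non-empty locally finite graph $\Gamma$, possibly with multiple
edges, whose vertex set is a disjoint union of sets $\Gamma_s$, $s\in S$, with no edges inside
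any $\Gamma_s$. Let $\Gamma_{st}$ be the full subgraph on $\Gamma_s\cup\Gamma_t$. We call $\Gamma$
{\em admissible} if, whenever $\ell_{st}<\infty$, each connected component of $\Gamma_{st}$ is a
simply laced Dynkin diagram with Coxeter number $\ell_{st}$. For $\ell_{st}=2$ this says that
$\Gamma_{st}$ has no edges. Such colourings are known from the theory of embeddings of Coxeter groups,
see \cite[Section~3]{Lu} and \cite{EH}.

Exactly one simple transitive $2$-representation of $\uS$ annihilates the $\theta_s$, and we call it
{\em trivial}. Our main result describes the others.

\begin{theorem}\label{thm1}
Let $\uS$ be the small quotient associated to a Cartan matrix satisfying \eqref{eqass}.
\begin{enumerate}[$($i$)$]
\item\label{thm1.1} Assume that all labels are finite. Then equivalence classes of non-trivial simple
transitive $2$-representations of $\uS$ are in bijection with isomorphism classes of connected
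admissible graphs. Indecomposable objects correspond to vertices, and the matrix $\mathtt{M}$ of
$\bigoplus_s\theta_s$ is the adjacency matrix plus twice the identity. All these
$2$-representations are gradable, and each $\theta_s$ acts on them as a projective functor.
\item\label{thm1.2} For arbitrary labels, equivalence classes of non-trivial simple transitive
$2$-repre\-sen\-tations on which all $\theta_s$ act as projective functors are in bijection with
isomorphism classes of connected admissible weighted graphs, as defined in Subsection~\ref{s3.4}.
\end{enumerate}
\end{theorem}

In particular, for finite labels, a simple transitive $2$-representation is determined by the
matrices of the $\theta_s$. Our second result shows that finiteness of the labels is exactly the
condition under which this is true.

\begin{theorem}\label{thm2}
Let $\uS$ be as in Theorem~\ref{thm1}.
\begin{enumerate}[$($i$)$]
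\item\label{thm2.1} Assume that $D$ is a tree with finite labels, at most one of them greater than $3$.
Let $n$ be the largest label, with $n=3$ if $|S|=1$. Then the number of classes of non-trivial simple
transitive $2$-representations is $1$ for odd $n$, is $2$ for $n=4$, is $6$ for $n=12,18,30$, and is
$4$ otherwise.
\item\label{thm2.2} In all other cases with finite labels, there are infinitely many classes of simple
transitive $2$-representations of finite rank, and finitely many of each finite rank.
\item\label{thm2.3} Assume that some label is infinite. Then there is a family, indexed by $\Bbbk^{\times}$,
of pairwise non-equivalent simple transitive $2$-representations of finite rank in which the
$\theta_s$ have the same matrices. Moreover, for every non-semisimple Frobenius algebra $B$, there is a simple
transitive $2$-representation of finite rank which has an object with endomorphism algebra
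$B\otimes\Bbbk[c]/(c^2)$ and on which no $\theta_s$ acts as a projective functor.
\end{enumerate}
\end{theorem}

For complex Soergel bimodules, Theorem~\ref{thm2}\eqref{thm2.1} is the case known from
\cite{KMMZ,MT,MMMTZ,KoM}. Our proof is independent of these classifications.
Theorem~\ref{thm2}\eqref{thm2.3} shows that the projectivity theorem \cite[Theorem~2]{KMMZ}
fails as soon as one label is infinite. In that case we do not list the $2$-representations
lying outside Theorem~\ref{thm1}\eqref{thm1.2}. Such a list would have to contain all non-semisimple
Frobenius algebras up to Morita equivalence.

The proof has two parts.
\begin{itemize}
\item We show that a non-trivial simple transitive $2$-representation amounts to a family of categories,
indexed by $S$, with one Temperley--Lieb adjunction for each pair of them and {\em no relations
between different pairs}. Over $\mathbb{C}$, this can be seen as an explicit form of the reduction in
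\cite{MMV}, and as a categorical counterpart of the descriptions of the subregular $J$-ring in \cite{Xu,DPWX}.
The link between Temperley--Lieb and Soergel diagrams comes from \cite{El,EL}. Our construction of
$2$-representations generalizes the actions on zigzag algebras in \cite{MT}; compare also \cite{HL}.
\item We study these families one pair at a time. For finite labels they are semisimple, by a variant
of the averaging argument behind \cite[Theorem~2]{KMMZ}. The semisimple ones are classified by the
method of Etingof and Ostrik \cite{EO}, adapted to several colours and arbitrary characteristic.
\end{itemize}

Section~\ref{s2} defines the small quotient. Section~\ref{s3} studies the families just mentioned, and
Section~\ref{s4} relates them to $2$-representations. Section~\ref{s5} contains the proofs of
Theorems~\ref{thm1} and \ref{thm2} and some examples.

{\bf Warning.} The grading is used to define $\uS$, but our $2$-representations are ungraded. They may have
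infinitely many indecomposable objects.

\section{$2$-representations and Soergel bimodules}\label{s2}

\subsection{Notation and conventions}\label{s2.1}

Categories and functors are $\Bbbk$-linear, and $\otimes$ means $\otimes_{\Bbbk}$. A {\em Krull--Schmidt
category} is an essentially small, additive, idempotent split category with finite dimensional morphism
spaces. Horizontal composition is written as juxtaposition and vertical composition as $\circ$. A functor
also stands for its identity transformation. We identify strict monoidal categories with $2$-categories
having one object. Passing to the additive idempotent completion changes neither their
(two-sided, monoidal) ideals nor their actions on Krull--Schmidt categories, so we omit this step.

\subsection{$2$-representations}\label{s2.2}

A {\em $2$-representation} is an action on a Krull--Schmidt category $\bM$. Its {\em rank} is the number
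of isomorphism classes of indecomposable objects, so finite rank means finitary in the sense of \cite{MM}.
We call $\bM\neq 0$ {\em simple transitive} if it has no non-zero proper invariant ideals. In this case,
a non-zero invariant full subcategory which is closed under sums and summands is all of $\bM$, since the
morphisms factoring through it form an invariant ideal.

An endofunctor of $\bM$ is {\em projective} if it is a direct sum, finite on each object, of functors
$\Hom(P,{}_-)\otimes Q$ with $P,Q\in\bM$. In finite rank, this means tensoring with a projective bimodule.

\subsection{The small quotient}\label{s2.3}

Fix a finite dimensional vector space $V$ and non-zero elements $\alpha_s\in V$ and $\partial_s\in V^*$,
for $s\in S$, such that $\partial_s(\alpha_s)=2$ and the numbers $a_{st}:=\partial_s(\alpha_t)$ satisfy
\eqref{eqass}. Put $s(f):=f-\partial_s(f)\alpha_s$ and choose $\rho_s\in V$ with $\partial_s(\rho_s)=1$.

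Let $\cU$ be the graded monoidal category generated by objects $\theta_s$, $s\in S$, by an algebra map
$\mathrm{Sym}(V)\to\End(\one)$ with $V$ in degree $2$, and by morphisms
\begin{displaymath}
u_s:\one\to\theta_s,\quad v_s:\theta_s\to\one,\quad
\mu_s:\theta_s\theta_s\to\theta_s,\quad \Delta_s:\theta_s\to\theta_s\theta_s
\end{displaymath}
of degrees $1,1,-1,-1$. The relations say that these four morphisms make $\theta_s$ a Frobenius algebra
and that, for $f\in V$,
\begin{equation}\label{eqU}
v_s\circ u_s=\alpha_s,\qquad \mu_s\circ\Delta_s=0,\qquad
f\theta_s-\theta_s\,s(f)=\partial_s(f)\,u_s\circ v_s.
\end{equation}
This is the diagrammatic category of \cite{EW2} for the universal Coxeter group on $S$. By the double leaves
theorem \cite[Section~6]{EW2}, we have $\End(\one)=\mathrm{Sym}(V)$, and $\End(\theta_s)$ is non-zero and spanned
by the $f\theta_sg$ with $f,g\in\mathrm{Sym}(V)$. In particular, its degree zero part is $\Bbbk\,\id$.
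From \eqref{eqU} we get
\begin{equation}\label{eqbigon}
\mu_s\circ(\theta_sf\theta_s)\circ\Delta_s=\partial_s(f)\,\id_{\theta_s},\qquad f\in V.
\end{equation}
Taking $f=\alpha_t$ shows that $\id_{\theta_s}$ factors through $\theta_s\theta_t\theta_s$ if
$a_{st}\neq 0$. By \eqref{eqass}, an ideal therefore contains either all $\id_{\theta_s}$ or none.
A homogeneous ideal contains none if and only if it meets the degree zero part of $\End(\theta_s)$ trivially.
Hence there is a largest such ideal $\cI$. We define
\begin{displaymath}
\uS:=\cU/\cI.
\end{displaymath}

\subsection{Comparison with Soergel bimodules}\label{s2.4}

The next statement, proved in Subsection~\ref{s4.6}, shows that this agrees with the definitions in
\cite[Subsection~3.2]{KMMZ} and \cite[Subsection~3.1]{KoM}.

\begin{proposition}\label{propcomp}
Let $(W,S)$ be a Coxeter system and $\cS$ one of the following categories, with Cartan matrix
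satisfying \eqref{eqass}.
\begin{enumerate}[$($a$)$]
\item\label{comp.a} Complex Soergel bimodules for the realization used in \cite{EW1}, over the polynomial
algebra or, for finite $W$, over the coinvariant algebra.
\item\label{comp.b} The diagrammatic category of \cite{EW2} for a balanced, Demazure surjective realization
over $\Bbbk$, subject to the conditions in \cite{Ha}, where $W$ has no parabolic subgroup of type $H_3$.
\end{enumerate}
Then the quotient of $\cS$ by the largest homogeneous ideal containing no $\id_{\theta_s}$ is equivalent to $\uS$.
\end{proposition}

Type $H_3$ is excluded in \eqref{comp.b} because its three-colour relation is not made explicit in
\cite{EW2}. This restriction plays no role in our results about $\uS$.

\section{Temperley--Lieb systems}\label{s3}

\subsection{Setup}\label{s3.1}

A {\em presystem} $\cN$ consists of Krull--Schmidt categories $\cN_s$, $s\in S$, and, for $s\neq t$,
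of functors $F_{st}:\cN_t\to\cN_s$ with natural transformations $\varepsilon_{st}:F_{st}F_{ts}\to\Id$
(caps) and $\eta_{st}:\Id\to F_{st}F_{ts}$ (cups) such that
\begin{gather}
(\varepsilon_{st}F_{st})\circ(F_{st}\eta_{ts})=\id_{F_{st}}=
(F_{st}\varepsilon_{ts})\circ(\eta_{st}F_{st}),\label{eqzig}\\
\varepsilon_{st}\circ\eta_{st}=a_{st}\,\id.\label{eqloop}
\end{gather}
An {\em equivalence} of presystems is a family of equivalences $\Phi_s:\cN_s\to\cN'_s$ with isomorphisms
$\Phi_sF_{st}\cong F'_{st}\Phi_t$ that respect cups and caps. An {\em ideal} is a family of ideals
$\cK_s\subset\cN_s$ with $F_{st}\cK_t\subset\cK_s$. A non-zero presystem is {\em simple} if it has no non-zero
proper ideals. A presystem is {\em semisimple} if all the categories $\cN_s$ are semisimple.

A {\em word} is a possibly empty composite of functors $F_{st}$. A transformation between direct sums of words is
{\em diagrammatic} if its components are linear combinations of horizontal and vertical composites of cups, caps
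and identities. By \eqref{eqzig} and \eqref{eqloop}, these components are linear combinations of crossingless
matchings without closed loops.

Fix $s\neq t$, put $\ell=\ell_{st}$ and consider the endofunctor $F=F_{st}\oplus F_{ts}$ of $\cN_s\oplus\cN_t$.
After multiplying $\varepsilon_{st}$ and $\eta_{ts}$ by suitable mutually inverse scalars, both loops have value
$-\delta$. So the usual Temperley--Lieb algebra acts on $F^j$, and we can use the following standard facts,
see \cite{We,El}. For $0\leq j<\ell$, there is the Jones--Wenzl idempotent $\JW_j$. It is killed by all cups and
caps joining adjacent strands, and the identity diagram has coefficient $1$ in it. Let $T_j$ be its image in $F^j$
and put $T_{-1}=0$. Then $T_0=\Id$, $T_1=F$ and
\begin{equation}\label{eqCG}
FT_j\cong T_{j-1}\oplus T_{j+1}\cong T_jF,\qquad 0\leq j<\ell-1.
\end{equation}
These isomorphisms and their inverses are induced by diagrammatic transformations.

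A {\em system} is a presystem in which $T_{\ell-1}=0$ for every pair with finite label $\ell$.

\subsection{A splitting property}\label{s3.2}

\begin{lemma}\label{lemsplit}
In a system, let $G:\cN_t\to\cN_t$ be a finite direct sum of words and $\psi:\Id\to G$ a non-zero diagrammatic
transformation. Then $\chi\circ\psi=\id$ for some diagrammatic $\chi:G\to\Id$.
\end{lemma}

\begin{proof}
Call a composite $T^{(1)}\cdots T^{(r)}$, $r\geq 0$, {\em reduced} if each factor is one of the two components of a
functor $T_j$ with $1\leq j<\ell-1$, for some pair of colours, and neighbouring factors belong to different
unordered pairs. Multiply such a composite on the left by some $F_{s s'}\neq 0$. If $r=0$ or $T^{(1)}$ does not belong to
$\{s,s'\}$, the result is reduced. Otherwise it is a sum of reduced composites, by \eqref{eqCG} and
$T_{\ell-1}=0$. By induction, $G$ is a direct sum of reduced composites, with diagrammatic inclusions and projections.

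A crossingless matching from the empty word to a non-empty word has a cup joining two adjacent letters. These
letters belong to the same pair of colours. In a reduced composite they thus lie in the same factor, whose
Jones--Wenzl idempotent kills the cup. So the components of $\psi$ in all summands with $r>0$ vanish. The
remaining components are scalars, and one of them is non-zero. Take for $\chi$ a multiple of the corresponding
projection.
\end{proof}

\subsection{The radical is invariant}\label{s3.3}

For actions of fusion categories in finite rank, results of the following kind can be found in
\cite{CSZ,HS}. We give a direct argument which needs no assumption on the rank.

\begin{proposition}\label{proprad}
If $\ell_{st}<\infty$, then, in any system, $F_{st}$ sends radical morphisms to radical morphisms.
Consequently, if all labels are finite, then every simple system is semisimple.
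\end{proposition}

\begin{proof}
Put $\ell=\ell_{st}$. For $\ell=2$ we have $F=0$, so let $\ell\geq 3$. Set $\kappa=2\cos(\pi/\ell)$ and
$d_j=\sin((j+1)\pi/\ell)$. Then $d_{-1}=d_{\ell-1}=0$, while $d_j>0$ and $d_{j-1}+d_{j+1}=\kappa d_j$ for
$0\leq j\leq\ell-2$. For $X\in\cN_s\oplus\cN_t$, let $|X|$ be the number of indecomposable summands of $X$,
counted with multiplicities, and put
\begin{displaymath}
w(X):=\sum_{j=0}^{\ell-2}d_j\,|T_jX|.
\end{displaymath}
The function $w$ is additive and positive on non-zero objects. By \eqref{eqCG}, we have $w(FX)=\kappa w(X)$.

Any morphism $\varphi$ is isomorphic to $\id_Z\oplus\varphi'$ with $\varphi'$ radical. The object $Z$ is unique up
to isomorphism, being the image of $\varphi$ modulo the radical. Put $r(\varphi):=w(Z)$. Then $r$ is additive on
direct sums and vanishes exactly on radical morphisms. Moreover,
\begin{displaymath}
r(F\varphi)=w(FZ)+r(F\varphi')\geq\kappa\, r(\varphi).
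\end{displaymath}
Let $r_j:=r(T_j\varphi)$, so that $r_{-1}=r_{\ell-1}=0$. The last inequality, applied to $T_j\varphi$, gives
$r_{j-1}+r_{j+1}-\kappa r_j\geq 0$ for $0\leq j\leq \ell-2$. On the other hand,
\begin{displaymath}
\sum_{j=0}^{\ell-2}d_j(r_{j-1}+r_{j+1}-\kappa r_j)=
\sum_{j=0}^{\ell-2}r_j(d_{j-1}+d_{j+1}-\kappa d_j)=0.
\end{displaymath}
So all these inequalities are equalities. For $j=0$ we get $r(F\varphi)=\kappa\, r(\varphi)$, which proves the first
claim. If all labels are finite, the radicals of the $\cN_s$ therefore form a proper ideal. In a simple system this
ideal is zero.
\end{proof}

\subsection{Semisimple systems}\label{s3.4}

Let $\Gamma$ be a coloured graph with $n_{xy}$ edges between $x$ and $y$. A {\em weighting} assigns to each ordered
pair of adjacent vertices a conjugacy class $g_{xy}$ in $\mathrm{GL}_{n_{xy}}(\Bbbk)$ so that
\begin{equation}\label{eqweight}
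g_{yx}=g_{xy}^{-1}\qquad\text{and}\qquad
\sum_{y\in\Gamma_t}\tr(g_{xy})=a_{st}\quad\text{for all }s\neq t\text{ and }x\in\Gamma_s.
\end{equation}
The sum runs over neighbours of $x$. Isomorphisms of weighted graphs are bijections of vertices preserving the colours,
the $n_{xy}$ and the $g_{xy}$. If $a_{st}\neq 0$, then each $x\in\Gamma_s$ has a neighbour in $\Gamma_t$. In
particular, all colours occur in a weighted graph. The next proof follows \cite[Sections~2 and~3]{EO}.

\begin{proposition}\label{propss}
Equivalence classes of non-zero semisimple presystems are in bijection with isomorphism classes of weighted graphs.
Simple presystems correspond to connected graphs, and systems correspond to admissible graphs.
\end{proposition}

\begin{proof}
Let $\Gamma_s$ be the set of isomorphism classes of simple objects in $\cN_s$. The functor $F_{st}$ is given by
finite dimensional spaces $V_{xy}$, where $F_{st}\,y=\bigoplus_{x}V_{xy}\otimes x$ and the sum is finite. Caps are
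families of forms $E_{xy}:V_{xy}\otimes V_{yx}\to\Bbbk$, and cups are families of tensors
$C_{xy}\in V_{xy}\otimes V_{yx}$. The relations \eqref{eqzig} say that all forms are non-degenerate and that $C_{xy}$
is the canonical tensor of $E_{yx}$. In particular, $n_{xy}:=\dim V_{xy}$ is symmetric and defines a coloured graph.

Use $E_{yx}$ to identify $V_{yx}$ with $V_{xy}^*$. Then $E_{xy}(v,w)=E_{yx}(w,g_{xy}v)$ for a unique
$g_{xy}\in\mathrm{GL}(V_{xy})$, and the quadruple $(V_{xy},V_{yx},E_{xy},E_{yx})$ is classified by the conjugacy class of
$g_{xy}$. The operator $g_{yx}$ is the transpose of $g_{xy}^{-1}$. Since $E_{xy}(C_{xy})=\tr(g_{xy})$, the relation
\eqref{eqloop} becomes \eqref{eqweight}. An equivalence of presystems amounts to bijections of the sets $\Gamma_s$
together with isomorphisms of the quadruples. This gives the bijection. An ideal of a semisimple category is
determined by the simple objects whose identities it contains, so simplicity is equivalent to connectedness.

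Now let $\ell=\ell_{st}<\infty$, and let $Q$ be the adjacency matrix of a component of $\Gamma_{st}$. By \eqref{eqCG},
the matrix of $T_j$ on this component is $p_j(Q)$, for $j<\ell$. We have to show that $p_{\ell-1}(Q)=0$ if and only if
the component is a Dynkin diagram with Coxeter number $\ell$. We have
$p_j(2\cos\vartheta)=\sin((j+1)\vartheta)/\sin\vartheta$, so the roots of $p_{\ell-1}$ are the $2\cos(j\pi/\ell)$
with $0<j<\ell$. Recall from \cite[Section~1.4]{GHJ} that the finite connected graphs with largest eigenvalue less
than $2$ are the simply laced Dynkin diagrams. For Coxeter number $h$, all eigenvalues have the form $2\cos(j\pi/h)$
with $0<j<h$, and the largest is $2\cos(\pi/h)$. This gives the ``if'' part.

Conversely, let $p_{\ell-1}(Q)=0$. As $p_{\ell-1}$ is monic of degree $\ell-1$, no two vertices are at distance
$\ell-1$. Being locally finite, the component is finite. Its largest eigenvalue is at most $2\cos(\pi/\ell)$, so it is a
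Dynkin diagram with Coxeter number $h\leq\ell$. If $h<\ell$, then $p_h(Q)$ is the matrix of $T_h$ and has non-negative
entries. But it multiplies the positive Perron--Frobenius eigenvector by $p_h(2\cos(\pi/h))=-1$. Hence $h=\ell$.
\end{proof}

\subsection{Weights on Dynkin diagrams}\label{s3.5}

\begin{lemma}\label{lemweight}
Let $\ell=\ell_{st}<\infty$. On a simply laced Dynkin diagram with Coxeter number $\ell$, properly coloured by $s$
and $t$, the equations \eqref{eqweight} for these two colours have exactly one solution.
\end{lemma}

\begin{proof}
The equation at a leaf $x$ with neighbour $y$ determines the scalar $g_{xy}$ and hence $g_{yx}$. Removing leaves one
after another proves uniqueness. Existence is clear for $\ell=2$, by \eqref{eqass}. So let $\ell\geq 3$. Then
$\delta\neq 0$. Put $\kappa=2\cos(\pi/\ell)$.

Choose a homomorphism $\sigma$ from the ring of all algebraic integers to $\Bbbk$. As $p_{\ell-1}(\delta)=0$, we have
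$\delta=\sigma(2\cos(j\pi/\ell))$ for some $0<j<\ell$. By minimality of $\ell$, the number $j$ is coprime to $\ell$.
Thus $4\cos^2(j\pi/\ell)=2+2\cos(2j\pi/\ell)$ is Galois conjugate to $\kappa^2$. After changing $\sigma$ by a Galois
automorphism, and $\delta$ by a sign, we may assume that $\sigma(\kappa)=\delta$.

Let $o$ be the branch vertex, or an end vertex in type $A$. Normalize the real Perron--Frobenius eigenvector to be $1$
at $o$. Number the vertices of an arm by $0,1,\dots,n$, from its tip to $o$. The entry at the vertex $i$ is then
$p_i(\kappa)/p_n(\kappa)$. The diagram has at most $\ell-1$ vertices, so $i\leq n\leq\ell-2$, and both $p_i(\delta)$ and
$p_n(\delta)$ are non-zero. We can therefore apply $\sigma$ to the eigenvector. This gives $\lambda_x\in\Bbbk^\times$ with
$\sum_{y}\lambda_y=\delta\lambda_x$, where $y$ runs over the neighbours of $x$. A solution is now given by
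\begin{displaymath}
g_{xy}=\frac{a_{st}\lambda_y}{\delta\lambda_x},\qquad g_{yx}=\frac{a_{ts}\lambda_x}{\delta\lambda_y},
\qquad\text{for adjacent }x\in\Gamma_s,\ y\in\Gamma_t.\qedhere
\end{displaymath}
\end{proof}

\begin{lemma}\label{lemexist}
There is a finite connected admissible weighted graph.
\end{lemma}

\begin{proof}
Let $N>0$ be divisible by all finite $\ell_{st}-1$, and take $N$ vertices of each colour. The subgraphs $\Gamma_{st}$
can be placed on these vertices independently of each other. If $\ell=\ell_{st}<\infty$, let $\Gamma_{st}$ consist of
$2N/(\ell-1)$ disjoint paths $A_{\ell-1}$, half of them starting with the colour $s$ and half with $t$. Weight them
using Lemma~\ref{lemweight}. If $\ell_{st}=\infty$, order the pair as $(s,t)$ and match $\Gamma_s$ with $\Gamma_t$ by
triple edges. For matched $x\in\Gamma_s$ and $y\in\Gamma_t$, let $g_{xy}$ be the companion matrix of
\begin{equation}\label{eqfamily}
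z^3-a_{st}z^2+d\,a_{ts}z-d,\qquad\text{for a fixed }d\in\Bbbk^\times.
\end{equation}
It has trace $a_{st}$, and its inverse has trace $a_{ts}$. Finally, pass to a connected component.
\end{proof}

\section{Simple transitive $2$-representations of $\uS$ and simple systems}\label{s4}

\subsection{The main result}\label{s4.1}

In this section the labels are arbitrary. We attach a gradable $2$-representation $\bZ(\cN)$ of $\uS$ to each system
$\cN$ and prove the following.

\begin{theorem}\label{thmred}
The assignment $\cN\mapsto\bZ(\cN)$ induces a bijection between equivalence classes of simple systems and equivalence
classes of simple transitive $2$-representations of $\uS$ which do not annihilate the $\theta_s$.
\end{theorem}

\subsection{The $2$-representation of a system}\label{s4.2}

Let $\Lambda=\Bbbk[c]/(c^2)$. Define an endofunctor $A$ of $\bigoplus_s\cN_s$ by its components
\begin{displaymath}
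A_{st}=F_{st}\quad(s\neq t),\qquad A_{ss}=\Id\otimes\Lambda=\Id\cdot 1\oplus\Id\cdot c.
\end{displaymath}
We make $A$ a monad whose unit is given by the inclusions $\iota_s$ of the summands $\Id\cdot 1$. The product of any two of
the other summands is zero, except that $F_{st}F_{ts}$ is mapped to $\Id\cdot c$ by $\varepsilon_{st}$. Any product of three
such summands vanishes, so the multiplication is associative.

Let $\bZ(\cN)$ be the Kleisli category of $A$. Its objects are the sums $\bigoplus_sI_sX_s$ with $X_s\in\cN_s$, we have
\begin{displaymath}
\Hom(I_sX,I_tY)=\Hom_{\cN_s}(X,A_{st}Y),
\end{displaymath}
and composition is induced by the multiplication of $A$. The algebra $\End(I_sX)=\End(X)\otimes\Lambda$ is local for
indecomposable $X$. Hence $\bZ(\cN)$ is a Krull--Schmidt category. The summands $F_{st}$ and $\Id\cdot c$ span a nilpotent
ideal, so the isomorphism classes of indecomposable objects are the same as in $\bigoplus_s\cN_s$.

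The functor $I_s:\cN_s\to\bZ(\cN)$ has a right adjoint $R_s$ with $R_sI_t=A_{st}$, and the $R_s$ are jointly faithful.
The unit is $\iota_s$. The counit $v_s$ is given at $I_tY$ by the identity of $A_{st}Y$, and $R_rv_sI_t$ is the
multiplication $A_{rs}A_{st}\to A_{rt}$.

Let $\tau_s:A_{ss}\to\Id$ be the coefficient of $c$. The map
\begin{displaymath}
\Hom(I_tY,I_sX)\to\Hom(A_{st}Y,X),\qquad \psi\mapsto\tau_s\circ R_s\psi,
\end{displaymath}
is bijective. Indeed, for $t\neq s$ it is $\psi\mapsto\varepsilon_{st}\circ F_{st}\psi$, and \eqref{eqzig} applies.
For $t=s$ it sends $\psi_0+\psi_1c$ to $(\psi_1,\psi_0)$. So $R_s$ is also left adjoint to $I_s$, with counit $\tau_s$.
The unit $u_s$ of this adjunction is given at $I_tY$ by the morphism $Y\to A_{ts}A_{st}Y$ which equals $\eta_{ts}$ for
$t\neq s$, and $1\otimes c+c\otimes 1$ for $t=s$. In particular,
\begin{equation}\label{eqsys}
F_{st}=R_sI_t,\qquad \varepsilon_{st}=\tau_s\circ(R_sv_tI_s),\qquad \eta_{st}=(R_su_tI_s)\circ\iota_s.
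\end{equation}
Put
\begin{equation}\label{eqact}
\theta_s:=I_sR_s,\qquad \mu_s:=I_s\tau_sR_s,\qquad \Delta_s:=I_s\iota_sR_s,
\end{equation}
and let $f\in V$ act on $I_tY$ as $\partial_t(f)c$. This is natural, since $c$ commutes with morphisms between objects
of one colour and kills morphisms between objects of different colours on both sides.

\begin{lemma}\label{lemact}
These data define a gradable action of $\cU$ on $\bZ(\cN)$.
\end{lemma}

\begin{proof}
The Frobenius relations hold for any biadjoint pair. Products of two elements of $V$ act as zero, so $\mathrm{Sym}(V)$ acts.
We check \eqref{eqU} at $I_tY$. There $v_s\circ u_s$ equals $(\varepsilon_{ts}\circ\eta_{ts})c=a_{ts}c$ for $t\neq s$, and
$2c$ for $t=s$. In both cases this is $\partial_t(\alpha_s)c$. The second relation follows from $\tau_s\circ\iota_s=0$.

For the third relation, first let $t\neq s$. On $\theta_sI_tY=I_sF_{st}Y$, the morphism $f\theta_s$ is $\partial_s(f)c$
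and $\theta_s\,s(f)$ is zero. By \eqref{eqzig},
\begin{displaymath}
u_s\circ v_s=\big((\varepsilon_{st}F_{st})\circ(F_{st}\eta_{ts})\big)c=c,
\end{displaymath}
as required. Now let $t=s$. By adjunction, it is enough to compare the two sides after applying $R_s$, that is, on
$Y\otimes\Lambda\otimes\Lambda$. As $\partial_s(s(f))=-\partial_s(f)$, the left hand side is multiplication by
$\partial_s(f)(c\otimes 1+1\otimes c)$. The morphism $u_s\circ v_s$ sends $x\otimes y$ to
$xy\otimes c+xyc\otimes 1=(c\otimes 1+1\otimes c)(x\otimes y)$. So the relation holds.

To obtain a graded version, replace each $\cN_s$ by its category of finitely supported $\mathbb{Z}$-graded objects, and put
$F_{st}$ in degree $1$ and $c$ in degree $2$. Then $\iota_s,v_s,\tau_s,u_s$ have degrees $0,0,-2,2$. After shifting
$I_sR_s$ by one, all generators of $\cU$ have the required degrees.
\end{proof}

\subsection{The ideal $\cI$}\label{s4.3}

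Following \cite{El,EL}, we translate coloured Temperley--Lieb diagrams into $\cU$. Send the word
$F_{s_0s_1}\cdots F_{s_{n-1}s_n}$ to $\theta_{s_0}\cdots\theta_{s_n}$, and put
\begin{displaymath}
\Sigma(\varepsilon_{st}):=\mu_s\circ(\theta_sv_t\theta_s),\qquad
\Sigma(\eta_{st}):=(\theta_su_t\theta_s)\circ\Delta_s.
\end{displaymath}
This sends a linear combination $\gamma$ of diagrams to a morphism $\Sigma(\gamma)$ of degree zero. Whenever
\eqref{eqsys} and \eqref{eqact} hold, $\Sigma(\gamma)$ acts as $I_{s_0}\gamma R_{s_n}$.

\begin{lemma}\label{lemrel}
For $f,g\in V$, the following morphisms belong to $\cI$:
\begin{enumerate}[$($a$)$]
\item\label{rel.a} $fg$;
\item\label{rel.b} $f\theta_s$ and $\theta_sf$, if $\partial_s(f)=0$;
\item\label{rel.c} $\theta_sf\theta_t$, if $s\neq t$;
\item\label{rel.d} $\theta_rv_s\theta_t$, if $r,s,t$ are pairwise different;
\item\label{rel.e} $\Sigma(\JW_{\ell-1})$, in both colourings by $s$ and $t$, if $\ell=\ell_{st}<\infty$.
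\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lemexist} and Proposition~\ref{propss}, there is a non-zero system $\cN$. The listed morphisms are
homogeneous and, by construction, act as zero on $\bZ(\cN)$. Some $\theta_s$ does not act as zero. So they generate a
homogeneous ideal containing no $\id_{\theta_s}$.
\end{proof}

If a simple transitive $2$-representation of $\uS$ annihilates the $\theta_s$, then all its ideals are invariant. It is thus
the category of finite dimensional vector spaces, and $V$ acts as zero by Lemma~\ref{lemrel}\eqref{rel.a}.
Conversely, this action of $\cU$ factors through $\uS$, as $\cI\cap\End(\one)$ lives in positive degrees. This is the trivial
$2$-representation.

\begin{proposition}\label{propkill}
For every system $\cN$, the ideal $\cI$ acts as zero on $\bZ(\cN)$.
\end{proposition}

\begin{proof}
Assume that $\varphi\in\cI$ does not act as zero. As each $\theta_s$ is self-dual in $\cU$, we may assume that
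$\varphi:\one\to G$, where $G$ is a product of objects $\theta_s$. Choose $t$ with $\varphi I_t\neq 0$. By adjunction,
\begin{displaymath}
\psi:=(R_t\varphi I_t)\circ\iota_t:\Id\to R_tGI_t
\end{displaymath}
is non-zero. The functor $R_tGI_t$ is a composite of functors $A_{rs}$ and hence a direct sum of words. The formulae in
Subsection~\ref{s4.2} show that $R_r\gamma I_s$ is diagrammatic for each generating morphism $\gamma$ of $\cU$ and all $r,s$.
So $\psi$ is diagrammatic. By Lemma~\ref{lemsplit}, we have $\chi\circ\psi=\id$ for some diagrammatic $\chi$.

We claim that $I_t\chi R_t$ is the action of a morphism $\chi'$ of $\cU$. Put $\hat\rho_s:=R_s\rho_sI_s$. The two summands of
$A_{ss}$ have inclusions $\iota_s$, $\hat\rho_s\circ\iota_s$ and projections $\tau_s\circ\hat\rho_s$, $\tau_s$. Together with
\eqref{eqsys}, this shows that $\chi$ is a linear combination of composites of the transformations
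$\iota_s,\tau_s,u_s,v_s,\rho_s$ and identities. In $I_t\chi R_t$, each $\iota_s$ or $\tau_s$ stands between $I_s$ and $R_s$, where it
gives $\Delta_s$ or $\mu_s$. This proves the claim.

The element $\chi'\circ(\theta_t\varphi\theta_t)\circ\Delta_t$ of $\cI\cap\End(\theta_t)$ acts as
$I_t(\chi\circ\psi)R_t=\id$. However, each element of $\cI\cap\End(\theta_t)$ is a linear combination of morphisms
$f\theta_tg$ of positive degree, and these act as commuting nilpotent transformations. So $\theta_t$ acts as zero. This forces
$\cN_t=0$ and contradicts $\varphi I_t\neq 0$.
\end{proof}

\subsection{The system of a $2$-representation}\label{s4.4}

Let $\bM$ be a $2$-representation of $\uS$. Let $\cN_s$ be the category of modules over the monad $(\theta_s,\mu_s,u_s)$ on $\bM$.
It is a Krull--Schmidt category. Let $I_s:\cN_s\to\bM$ be the forgetful functor and $R_s$ the free module functor. Then $R_s$ is
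left adjoint to $I_s$, with unit $u_s$. The counit $\tau_s$ is given at a module $(X,a)$ by the action map $a:\theta_sX\to X$.
As $\theta_s$ is Frobenius, $R_s$ is also right adjoint to $I_s$, with counit $v_s$. The unit $\iota_s$ is given at $(X,a)$ by
$\theta_s(a)\circ(\Delta_s\circ u_s)_X$. With these definitions \eqref{eqact} holds. Define $F_{st}$, $\varepsilon_{st}$ and
$\eta_{st}$ by \eqref{eqsys}, and denote the result by $\cN(\bM)$.

\begin{proposition}\label{propback}
The datum $\cN(\bM)$ is a system. There is a fully faithful morphism of $2$-representations $K:\bZ(\cN(\bM))\to\bM$ whose image
contains all objects $\theta_sX$.
\end{proposition}

\begin{proof}
{\em Step 1: the functor $R_sI_s$.} By naturality and $a\circ\theta_s(a)=a\circ(\mu_s)_X$, the value of
$\tau_s\circ(R_sfI_s)\circ\iota_s$ at $(X,a)$ is $a\circ(\mu_s\circ(\theta_sf\theta_s)\circ\Delta_s\circ u_s)_X$, for any
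$f\in\mathrm{Sym}(V)$. So \eqref{eqU} and \eqref{eqbigon} give
\begin{equation}\label{eqtrace}
\tau_s\circ\iota_s=0,\qquad \tau_s\circ(R_sfI_s)\circ\iota_s=\partial_s(f)\,\id\quad(f\in V).
\end{equation}
Put $\hat\rho_s:=R_s\rho_sI_s$. Its square is zero by Lemma~\ref{lemrel}\eqref{rel.a}. As $\partial_s(\rho_s+s(\rho_s))=0$,
Lemma~\ref{lemrel}\eqref{rel.b} and \eqref{eqU} give $u_s\circ v_s=\rho_s\theta_s+\theta_s\rho_s$. Apply to this equality the map
\begin{displaymath}
\End(I_sR_s)\to\End(R_sI_s),\qquad\gamma\mapsto(R_sI_s\tau_s)\circ(R_s\gamma I_s)\circ(\iota_sR_sI_s).
\end{displaymath}
Using the adjunction identities on the left hand side, we obtain
\begin{displaymath}
\id_{R_sI_s}=\hat\rho_s\circ\iota_s\circ\tau_s+\iota_s\circ\tau_s\circ\hat\rho_s.
\end{displaymath}
Together with \eqref{eqtrace}, this identifies $R_sI_s$ with $\Id\cdot1\oplus\Id\cdot c$. The inclusions are $\iota_s$,
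$\hat\rho_s\circ\iota_s$ and the projections are $\tau_s\circ\hat\rho_s$, $\tau_s$. The map $\hat\rho_s$ becomes multiplication by $c$.
In particular, each object of $\cN_s$ is a summand of a free module. As $I_s$ is faithful, a transformation $\gamma$ between functors
$\cN_t\to\cN_s$ therefore satisfies
\begin{equation}\label{eqfaith}
I_s\gamma R_t=0\quad\Longrightarrow\quad\gamma=0.
\end{equation}

{\em Step 2: the axioms.} The maps $\varepsilon_{st}$ and $\eta_{ts}$ are the counit and the unit of a composite of two adjunctions, which
gives \eqref{eqzig}. By \eqref{eqtrace}, we have $\varepsilon_{st}\circ\eta_{st}=\tau_s\circ(R_s\alpha_tI_s)\circ\iota_s=a_{st}$.
Finally, $T_{\ell-1}=0$ by Lemma~\ref{lemrel}\eqref{rel.e} and \eqref{eqfaith}. So $\cN(\bM)$ is a system.

{\em Step 3: the monad.} The functor $\bigoplus_sI_s:\bigoplus_s\cN_s\to\bM$ and its right adjoint define a monad with components
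$R_sI_t$, unit $(\iota_s)$ and multiplication $(R_rv_sI_t)$. We claim that it is the monad $A$ of $\cN(\bM)$.
By Lemma~\ref{lemrel}\eqref{rel.c} and \eqref{eqfaith},
\begin{equation}\label{eqmid}
R_sfI_t=0\qquad(s\neq t,\ f\in V).
\end{equation}
Left and right multiplication by $c$ on $R_sI_t$ are $R_s\rho_sI_t$ and $R_s\rho_tI_t$. These equal $\hat\rho_s$ for $s=t$ and vanish for
$s\neq t$. For pairwise different $r,s,t$, the product $F_{rs}F_{st}\to F_{rt}$ vanishes by Lemma~\ref{lemrel}\eqref{rel.d} and
\eqref{eqfaith}. The product $F_{st}F_{ts}\to R_sI_s$ has $c$-component $\tau_s\circ(R_sv_tI_s)=\varepsilon_{st}$. Its other component is
\begin{displaymath}
\tau_s\circ\hat\rho_s\circ(R_sv_tI_s)=\tau_s\circ(R_sv_tI_s)\circ(R_s\rho_sI_tR_tI_s),
\end{displaymath}
which vanishes by \eqref{eqmid}. This proves the claim.

{\em Step 4: the functor $K$.} Let $K$ be the canonical functor from the Kleisli category of $A$ to $\bM$. It is fully faithful and satisfies
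$KI_s=I_s$, $R_sK=R_s$ and $Kv_s=v_sK$. The maps $\iota_s$ and $\tau_s$ are the same on both sides. The unit of an adjunction is determined by
its counit, so $Ku_s=u_sK$. Thus $K$ intertwines $\theta_s,u_s,v_s,\mu_s$ and $\Delta_s$.

For $f\in V$ and $Y\in\cN_t$, the element $f-\partial_t(f)\rho_t$ acts as zero on $\theta_tI_tY$ by Lemma~\ref{lemrel}\eqref{rel.b}. It
therefore acts as zero on the summand $I_tY$. The action of $\rho_t$ on $I_tY$ corresponds by adjunction to $\hat\rho_t\circ\iota_t$, that is,
to $c$. So $K$ also intertwines the actions of $V$. Finally, $\theta_sX=K(I_sR_sX)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmred}}\label{s4.5}

Both $\bZ({}_-)$ and $\cN({}_-)$ respect equivalences. If $\bM$ is simple transitive and non-trivial, then the essential image of $K$ is
non-zero, invariant, and closed under sums and summands. Hence $\bM\simeq\bZ(\cN(\bM))$.

Next we show that any system $\cN$ is equivalent to $\cN':=\cN(\bZ(\cN))$. We mark the data of $\cN'$ by primes. The functors
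$C_s:\cN_s\to\cN'_s$, $X\mapsto(I_sX,I_s(\tau_s)_X)$, satisfy $I'_sC_s=I_s$, $C_sR_s=R'_s$ and $C_s\tau_s=\tau'_sC_s$.
On the objects $R_sX$, the functor $C_s$ is fully faithful, because both morphism spaces are identified with $\Hom(X,\theta_sY)$.
Both $\cN_s$ and $\cN'_s$ are idempotent split and consist of summands of such objects, so $C_s$ is an equivalence.
The units $\iota_s$ and $\iota'_s$ are determined by the common counit $v_s$, so $C_s\iota_s=\iota'_sC_s$. By \eqref{eqsys}, the $C_s$ form an
equivalence of systems.

It remains to show that $\cN$ is simple if and only if $\bZ(\cN)$ is simple transitive. Let $\cK$ be a non-zero proper invariant ideal of
$\bZ(\cN)$ and put $\cK_s:=\{\varphi:I_s\varphi\in\cK\}$. This is a proper ideal of $\cN$, as $I_sF_{st}\varphi=\theta_sI_t\varphi$.
It is non-zero: for $0\neq\psi\in\cK$, some $R_s\psi$ is non-zero, and $I_sR_s\psi=\theta_s\psi\in\cK$.
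Conversely, let $(\cK_s)$ be a non-zero proper ideal of $\cN$ and put $\cK:=\{\psi:R_s\psi\in\cK_s\text{ for all }s\}$. This ideal is
invariant, as $R_s\theta_t\psi=A_{st}R_t\psi$. It contains $I_t\varphi$ if and only if $\varphi\in\cK_t$, so it is non-zero and proper.
\qed

\subsection{Proof of Proposition~\ref{propcomp}}\label{s4.6}

We identify $\cS$ with its Bott--Samelson subcategory and write $\cI'$ for the ideal in the statement. There is a graded monoidal functor
$\cU\to\cS$. Its image and the $2m_{st}$-valent vertices generate all morphisms. This holds by definition in case \eqref{comp.b}, and by the
light leaves basis \cite{Li,EW2} in case \eqref{comp.a}. For finite $W$, the coinvariant version is a graded quotient of the polynomial
version. The ideal used for it in \cite{KMMZ} is unique, hence stable under the grading action of $\mathbb{C}^\times$, and so equals $\cI'$.

It suffices to show that the vertices lie in $\cI'$. Indeed, $\cU\to\cS/\cI'$ is then full. Its kernel is homogeneous and contains no
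$\id_{\theta_s}$, so it lies in $\cI$. By fullness, the image of $\cI$ is a homogeneous ideal. It contains no $\id_{\theta_s}$ and hence is zero.

In case \eqref{comp.a}, a vertex factors through the indecomposable bimodule of the longest element of $\langle s,t\rangle$. By
\cite[Proposition~3.8]{Lu}, the two-sided cell containing $S$ consists of the non-identity elements with a unique reduced expression.
This longest element thus lies strictly above that cell. Indecomposable bimodules categorify the Kazhdan--Lusztig basis by \cite{EW1}, so
the ideal generated by the vertex contains no $\id_{\theta_r}$.

In case \eqref{comp.b}, take a non-zero system $\cN$ and let the vertices act as zero on $\bZ(\cN)$. In the relations of
\cite[Section~5]{EW2} which are not relations of $\cU$, every term contains a vertex, with one exception. The exception expresses a vertex
with a dot attached as a composite involving $\Sigma(\JW_{m-1})$, where $m=m_{st}$. The $m$-th quantum numbers vanish in a realization, so
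$\ell=\ell_{st}\leq m$. As $T_{\ell-1}=0$, the identity of $F^{\ell-1}$, and hence that of $F^{m-1}$, is a linear combination of non-identity
diagrams. These are killed by $\JW_{m-1}$, so $\JW_{m-1}$ acts as zero. We obtain an action of $\cS$ which kills the vertices but not the
$\theta_s$. Hence the vertices lie in $\cI'$.
\qed

\section{The classification}\label{s5}

\subsection{Projective functors}\label{s5.1}

\begin{lemma}\label{lemproj}
The functor $\theta_s$ on $\bZ(\cN)$ is projective if and only if $\cN_s$ is semisimple.
\end{lemma}

\begin{proof}
If $\cN_s$ is semisimple, then $\theta_s\cong\bigoplus_{x}\Hom(I_sx,{}_-)\otimes I_sx$ by adjunction, where $x$ runs over its simple objects.
Otherwise, take a non-zero radical morphism $\varphi$ in $\cN_s$. Then $\theta_sI_s\varphi\cong I_s\varphi\oplus I_s\varphi$ is non-zero and
radical. But a projective functor sends each morphism to a direct sum of an isomorphism and a zero morphism.
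\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}\label{s5.2}

Claim~\eqref{thm1.2} follows from Theorem~\ref{thmred}, Lemma~\ref{lemproj} and Proposition~\ref{propss}.
Assume that all labels are finite. By Proposition~\ref{proprad}, every simple system is semisimple, so claim~\eqref{thm1.2} covers all
non-trivial simple transitive $2$-representations. Each equation in \eqref{eqweight} involves only one component of one $\Gamma_{st}$.
By Lemma~\ref{lemweight}, an admissible graph therefore has a unique weighting. By uniqueness, it is preserved by all isomorphisms of coloured
graphs. This gives the bijection in claim~\eqref{thm1.1}. Gradability is part of Lemma~\ref{lemact}. Finally, for $y\in\Gamma_t$, the object
$\theta_sI_ty=I_sA_{st}y$ is $(I_sy)^{\oplus 2}$ if $s=t$, and $\bigoplus_{x\in\Gamma_s}(I_sx)^{\oplus n_{xy}}$ otherwise. This determines
$\mathtt{M}$.
\qed

\subsection{Proof of Theorem~\ref{thm2}}\label{s5.3}

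We start with claim~\eqref{thm2.1}, which is clear for $|S|=1$. Choose an edge $\{s,t\}$ of $D$ with label $n$. Removing it leaves two trees
$D_s\ni s$ and $D_t\ni t$. In an admissible graph $\Gamma$, each label $3$ gives a perfect matching between two colours. So $\Gamma$ is obtained
from $\Gamma_{st}$ by attaching a copy of $D_s$ to each vertex in $\Gamma_s$ and a copy of $D_t$ to each vertex in $\Gamma_t$. We thus have to
count two-coloured Dynkin diagrams with Coxeter number $n$. The diagrams are $A_{n-1}$, then $D_{n/2+1}$ for even $n\geq 6$, and $E_6,E_7,E_8$ for
$n=12,18,30$. The two colourings of such a diagram are isomorphic exactly for $A_{n-1}$ with $n$ odd. This gives the stated numbers.

In claim~\eqref{thm2.2}, admissible graphs have no multiple edges, so there are finitely many with a given finite number of vertices. Dynkin
diagrams are trees, so any covering of an admissible graph is admissible. A finite connected graph with a cycle has connected coverings of all
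finite degrees. It therefore suffices to arrange a cycle in the graph constructed in the proof of Lemma~\ref{lemexist}, and to take its component.

If $D$ has a cycle, then following its colours periodically gives an infinite walk in $\Gamma$ without backtracking. So $\Gamma$ has a cycle.
Otherwise, $D$ contains a path $s_0,s_1,\dots,s_{r+1}$, $r\geq 1$, whose first and last labels exceed $3$ and whose other labels are $3$.
Some vertices $x\neq x'$ of colour $s_1$ have a common neighbour of colour $s_0$. The perfect matchings along the path carry them to vertices
$y\neq y'$ of colour $s_r$. We can place $\Gamma_{s_rs_{r+1}}$ so that $y$ and $y'$ have a common neighbour of colour $s_{r+1}$. This creates a cycle.

For claim~\eqref{thm2.3}, let $\ell_{st}=\infty$ and let $\Gamma$ be the graph from Lemma~\ref{lemexist}. Varying $d$ in \eqref{eqfamily} gives
pairwise non-isomorphic weightings of $\Gamma$, since $d=\det(g_{xy})$ for adjacent $x\in\Gamma_s$ and $y\in\Gamma_t$. By
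Theorem~\ref{thm1}\eqref{thm1.2}, this is the required family.

Now let $B$ be a non-semisimple algebra with Frobenius form $\lambda$. There is a radical element $b$ with $\lambda(b)=1$. Twisting $\lambda$ by
the unit $1-\lambda(1)b$, we may assume that $\lambda(1)=0$. Let $\mathcal{P}$ be the category of finitely generated projective right
$B$-modules. Induction and restriction between vector spaces and $\mathcal{P}$ are biadjoint. So $P={}_-\otimes B$ is a Frobenius monad on
$\mathcal{P}$, and its comultiplication followed by its multiplication equals $\lambda(1)=0$. Hence $P$ is self-dual, with a cup and a cap whose
composite is zero.

Fix one of the above weightings, with spaces $V_{xy}$, and vertices $x_0\in\Gamma_s$ and $y_0\in\Gamma_t$. For $r\in S$, put
$\cN_r=\bigoplus_{x\in\Gamma_r}\mathcal{P}$. Let the functors $F$ have components $V_{xy}\otimes\Id$, with an extra summand $P$ in the positions
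$(x_0,y_0)$ and $(y_0,x_0)$. Define cups and caps as the direct sums of those for the $V_{xy}$ and those for $P$. Then \eqref{eqzig} holds.
The relation \eqref{eqloop} holds because $P$ contributes zero. The pairs with finite labels do not involve $P$, so $\cN$ is a system.

An ideal of $\cN$ consists of an ideal of $\mathcal{P}$ for each vertex. The components $V_{xy}\otimes\Id$ force these ideals to agree at adjacent
vertices, hence at all vertices. The common ideal is invariant under $P$. If it contains $\varphi\neq 0$, then it contains $\varphi\otimes B$, which
has $\id_B$ as a summand. So $\cN$ is simple, and $\bZ(\cN)$ is simple transitive of finite rank. We have $\End(I_sB)\cong B\otimes\Lambda$, where
$B$ is placed at $x_0$. By Lemma~\ref{lemproj}, no $\theta_r$ is projective. Note also that $\bZ(\cN)$ determines $\cN_s$, and hence the Morita
class of $B$.
\qed

\subsection{Examples and special cases}\label{s5.4}

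If all edges of $D$ have label $3$, the admissible graphs are the coverings of $D$. So non-trivial simple transitive $2$-representations correspond
to conjugacy classes of subgroups of the free group $\pi_1(D)$. In type $\tilde{A}_n$, $n\geq 2$, there is one of rank $d(n+1)$ for each
$d\in\{1,2,\dots,\infty\}$.

In type $\tilde{C}_2$, the diagram is a path $r,s,t$ with both labels $4$. Each component of $\Gamma_{rs}$ contains one or two vertices of colour $s$,
so $\Gamma_{rs}$ amounts to an involution of $\Gamma_s$. The same holds for $\Gamma_{st}$. Connected admissible graphs thus correspond to transitive
sets for the infinite dihedral group. For finite $|\Gamma_s|$, there is one such graph if $|\Gamma_s|$ is odd and there are three if it is even.

Type $\tilde{A}_1$, with $a_{st}=a_{ts}=-2$, falls under Theorem~\ref{thm2}\eqref{thm2.3} in characteristic zero. In characteristic $p>2$ the label is
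$p$, since $p_{n-1}(2)=n$. There is then exactly one non-trivial simple transitive $2$-representation, and its rank is $p-1$.

Finally, consider the Cartan matrix of an irreducible finite root system in characteristic $p$. The labels, and hence the classification, are the same
as over $\mathbb{C}$, except in types $B_n$, $C_n$ and $F_4$ for $p=2$ and in type $G_2$ for $p=2,3$. In type $G_2$ with $p=2$ the label is $3$, so
there is one non-trivial class instead of four. In the other exceptional cases \eqref{eqass} fails, and they are covered by the following remark.

\begin{remark}
Let $\cS$ be as in Proposition~\ref{propcomp}\eqref{comp.b}, but for a larger set $S^+\supset S$. Assume that \eqref{eqass} holds on $S$ and that
$a_{st}=0$ for all $s\in S$ and $t\in S^+\setminus S$. For such $t$, the root $\alpha_t$ acts as zero on $\bZ(\cN)$, so the action extends to $\cS$ with
$\theta_t$ acting as zero. The argument of Subsection~\ref{s4.6} then shows that $\uS$ is the quotient of $\cS$ by the largest homogeneous ideal
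containing no $\id_{\theta_s}$ with $s\in S$. In the remaining exceptional cases above, this applies with $S$ the set of simple roots of one of the two
lengths. Then $D$ has type $A$, and there is exactly one non-trivial class.
\end{remark}

\begin{thebibliography}{MMMTZ}
\bibitem[CSZ]{CSZ} K.~Coulembier, M.~Stroi{\'n}ski, T.~Zorman. Simple algebras and exact module categories.
Preprint arXiv:2501.06629.
\bibitem[DPWX]{DPWX} I.~Dimitrov, C.~Paquette, D.~Wehlau, T.~Xu. Subregular $J$-rings of Coxeter systems via quiver
path algebras. arXiv:2101.06851.
\bibitem[El]{El} B.~Elias. The two-color Soergel calculus. Compos. Math. {\bf 152} (2016), 327--398.
\bibitem[EH]{EH} B.~Elias, E.~Heng. Coxeter embeddings are injective. arXiv:2402.00974.
\bibitem[EL]{EL} B.~Elias, N.~Libedinsky. Indecomposable Soergel bimodules for universal Coxeter groups.
Trans. Amer. Math. Soc. {\bf 369} (2017), 3883--3910.
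\bibitem[EW1]{EW1} B.~Elias, G.~Williamson. The Hodge theory of Soergel bimodules.
Ann. of Math. (2) {\bf 180} (2014), 1089--1136.
\bibitem[EW2]{EW2} B.~Elias, G.~Williamson. Soergel calculus. Represent. Theory {\bf 20} (2016), 295--374.
\bibitem[EO]{EO} P.~Etingof, V.~Ostrik. Module categories over representations of $SL_q(2)$ and graphs.
Math. Res. Lett. {\bf 11} (2004), 103--114.
\bibitem[GHJ]{GHJ} F.~Goodman, P.~de la Harpe, V.~Jones. Coxeter graphs and towers of algebras.
MSRI Publications {\bf 14}, Springer, 1989.
\bibitem[Ha]{Ha} A.~Hazi. Existence and rotatability of the two-colored Jones--Wenzl projector.
Bull. Lond. Math. Soc. {\bf 56} (2024).
\bibitem[HL]{HL} E.~Heng, A.~Licata. Stability conditions and Artin--Tits groups. Preprint arXiv:2412.15919.
\bibitem[HS]{HS} E.~Heng, M.~Stroi{\'n}ski. Algebras in fusion categories: species and hereditary algebras.
Preprint arXiv:2602.19144.
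\bibitem[KMMZ]{KMMZ} T.~Kildetoft, M.~Mackaay, V.~Mazorchuk, J.~Zimmermann. Simple transitive $2$-representations of
small quotients of Soergel bimodules. Trans. Amer. Math. Soc. {\bf 371} (2019), 5551--5590.
\bibitem[KoM]{KoM} H.~Ko, V.~Mazorchuk. $2$-representations of small quotients of Soergel bimodules in infinite types.
arXiv:1809.11113.
\bibitem[Li]{Li} N.~Libedinsky. Sur la cat{\'e}gorie des bimodules de Soergel. J. Algebra {\bf 320} (2008), 2675--2694.
\bibitem[Lu]{Lu} G.~Lusztig. Some examples of square integrable representations of semisimple $p$-adic groups.
Trans. Amer. Math. Soc. {\bf 277} (1983), 623--653.
\bibitem[MMMTZ]{MMMTZ} M.~Mackaay, V.~Mazorchuk, V.~Miemietz, D.~Tubbenhauer, X.~Zhang. Simple transitive
$2$-representations of Soergel bimodules for finite Coxeter types. Proc. Lond. Math. Soc. {\bf 126} (2023), 1585--1655.
\bibitem[MMV]{MMV} M.~Mackaay, V.~Miemietz, P.~Vaz. Almost finitary birepresentation theory and applications to affine
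Soergel bimodules. Preprint arXiv:2604.20604.
\bibitem[MT]{MT} M.~Mackaay, D.~Tubbenhauer. Two-color Soergel calculus and simple transitive $2$-representations.
Canad. J. Math. {\bf 71} (2019), 1523--1566.
\bibitem[MM]{MM} V.~Mazorchuk, V.~Miemietz. Transitive $2$-representations of finitary $2$-categories.
Trans. Amer. Math. Soc. {\bf 368} (2016), 7623--7644.
\bibitem[MRT]{MRT} V.~Miemietz, M.~Roth, D.~Tubbenhauer. The subregular and submaximal $p$-cells.
Preprint arXiv:2608.19798.
\bibitem[We]{We} H.~Wenzl. On sequences of projections. C. R. Math. Rep. Acad. Sci. Canada {\bf 9} (1987), 5--9.
\bibitem[Xu]{Xu} T.~Xu. On the subregular $J$-rings of Coxeter systems. arXiv:1702.01338.
\end{thebibliography}

\end{document}
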